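\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\B{\mathbf{B}}
\def\hh{\widehat{h}}
\def\ord{\mathrm{ord}}
\def\Qbar{\overline{\Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The optimal exponent of the Szpiro ratio in Lang's height inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve of height $h(E)$ and Szpiro ratio at most $\sigma$. By a theorem of Hindry and Silverman, the canonical height of a non-torsion point of $E$ is at least $c(\sigma)h(E)$. We determine the order of magnitude of the best constant that is uniform in the ground field: it is $\sigma^{-4}$. We prove the inequality with $c(\sigma)=10^{-6}\sigma^{-4}$ over the function field of any curve, in any characteristic, and over any number field once $h(E)$ is large in terms of $\sigma$. In both settings we construct examples showing that the exponent $4$ cannot be lowered. The lower bound follows from an equidistribution theorem for the components met by a small point at the places of bad reduction, which we prove by comparing the point with its images under isogenies.
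\end{abstract}

\maketitle

\section{Introduction}
This article concerns the smallest canonical height of a non-torsion point on an elliptic curve, compared with the height of the curve.

Lang \cite{Lan78} conjectured that, for a fixed number field $K$, the canonical height of a non-torsion point of $E(K)$ is at least a constant times the logarithm of the norm of the minimal discriminant $\mathcal D_E$. Silverman \cite{Sil81} proved this when the $j$-invariant has a bounded number of poles. Hindry and Silverman \cite{HS88} proved it with a constant that depends on the degree $d=[K:\Q]$ and decays exponentially with the Szpiro ratio $\sigma$. Polynomial decay was obtained by David \cite{Dav97}, whose transcendence method gives $\sigma^{-5}$ up to a logarithmic factor. By averaging local heights, Petsche \cite{Pet06} found the explicit bound
$$
\hh(P)\geq \frac{\log |N_{K/\Q}\mathcal D_E|}{10^{15}d^3\sigma^6\log^2(104613\,d\sigma^2)}.
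$$

Over function fields of characteristic $0$, Hindry and Silverman \cite{HS88} proved Lang's conjecture with a constant that depends on the genus of the base curve. Elkies \cite{Elk06} determined the least heights on elliptic surfaces of small discriminant degree, and Looper and Yap \cite{LY26} recently treated abelian varieties over curves of bounded gonality.

Dividing a fixed point by a large prime shows that a bound which is uniform in the field cannot have an exponent of $\sigma$ below $2$. As far as we know, the correct exponent has not been determined in either setting. We show that it is $4$.

By a \emph{function field} we mean the function field of a curve over an algebraically closed field $k$, of any characteristic. Let $K$ be a function field or a number field. A non-archimedean place $v$ of $K$ has weight $\omega_v=1$ in the first case, and $\omega_v=(\log Nv)/[K:\Q]$ in the second. Let $h$ be the corresponding Weil height. It is the degree of a function in the first case and the absolute logarithmic height in the second.

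For an elliptic curve $E/K$ with invariant $j$, minimal discriminant $\mathcal D_E$ and conductor $\mathcal N_E$, set
$$
\Delta(E):=\sum_v\omega_v\,\ord_v(\mathcal D_E),\qquad f(E):=\sum_v\omega_v\,\ord_v(\mathcal N_E),\qquad h(E):=\max\{h(j),\Delta(E)\}.
$$
The \emph{Szpiro ratio} is $h(E)/f(E)$. Over function fields $h(E)=\Delta(E)$, so this is the classical ratio $\Delta(E)/f(E)$. The canonical height is normalized by $\hh(P)=\frac12\lim 4^{-n}h(x(2^nP))$.

\begin{thm}\label{thm:lower}
Let $\sigma\geq1$, let $E/K$ be an elliptic curve with $h(E)\leq\sigma f(E)$, and let $P\in E(K)$ be a non-torsion point. If $K$ is a function field, then
$$
\hh(P)\geq\frac{h(E)}{10^6\,\sigma^4}.
$$
If $K$ is a number field, the same inequality holds provided that $h(E)\geq H(\sigma)$, where $H(\sigma)$ depends only on $\sigma$.
\end{thm}

The genus, the characteristic and the degree of $K$ do not enter. The next result shows that the exponent is optimal.

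\begin{thm}\label{thm:upper}
There is an absolute constant $C$ with the following property. For every $\sigma\geq C$, the inequalities
$$
h(E)\leq\sigma f(E),\qquad 0<\hh(P)\leq \frac{C\,h(E)}{\sigma^4}
$$
have a solution with $E/K$ semistable and $P\in E(K)$ in each of the following settings:
\begin{enumerate}
\item $K$ is a function field over any prescribed algebraically closed field $k$;
\item $K$ is a number field and $h(E)$ exceeds any prescribed bound.
\end{enumerate}
\end{thm}

Theorem \ref{thm:lower} does not prove Lang's conjecture, and we do not compute $H(\sigma)$. The field in Theorem \ref{thm:upper} is allowed to vary, as it must be over number fields if Szpiro's conjecture holds.

We deduce Theorem \ref{thm:lower} from an equidistribution statement. At a pole $v$ of $j$, the Tate uniformization assigns to $P$ a position $\pm a_v\in\R/\Z$. For a fibre of type $I_n$, this is the number of the component met by $P$, divided by $n$. We weight each position by the contribution of $v$ to $h(j)$, and obtain a symmetric probability measure $\nu_P$ on $\R/\Z$; see \S\ref{ss:measure}. Its distance from the Lebesgue measure is measured by
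$$
I(\nu):=\sum_{m\geq1}\frac{\widehat\nu(m)^2}{\pi^2m^2},\qquad\textrm{where}\quad \widehat\nu(m):=\int\cos(2\pi ma)\,d\nu(a).
$$
When $h(j)>0$, we put $\eta(P):=\hh(P)/h(j)$.

\begin{thm}\label{thm:equi}
Let $P\in E(K)$ be a non-torsion point.
\begin{enumerate}
\item If $K$ is a function field and $j\notin k$, then $I(\nu_P)\leq 61\,\eta(P)$.
\item Let $\varepsilon>0$. If $K$ is a number field and $h(j)$ is large enough in terms of $\varepsilon$ alone, then $I(\nu_P)\leq 61\,\eta(P)+\varepsilon$.
\end{enumerate}
\end{thm}

The closest earlier results compare a point with its Galois conjugates; see Hindry and Silverman \cite{HS90} and Baker and Petsche \cite{BP05}. The diagonal terms in that comparison produce an error that depends on the number of conjugates. We compare $P$ instead with its images under isogenies of degree $2$ or $3$. These images have a closely related measure but a different height, so no diagonal terms occur. This is analogous to the use of Frobenius in Dobrowolski's method \cite{Dob79}.

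Here are two further consequences. The first concerns the classical Szpiro ratio over number fields.

\begin{cor}\label{cor:classical}
Let $K$ be a number field of degree $d$, let $\sigma\geq1$, and let $E/K$ satisfy $\Delta(E)\leq\sigma f(E)$. If $h(E)$ is large enough in terms of $\sigma$ and $d$, then every non-torsion $P\in E(K)$ satisfies
$$
\hh(P)\geq\frac{h(E)}{10^8(\sigma^4+d^2)}.
$$
\end{cor}

The second sharpens the dependence on the number of poles in \cite{Sil81}. Its exponent is optimal over function fields, by Remark \ref{rmk:poles}.

\begin{cor}\label{cor:poles}
Suppose that $h(j)>0$ and that $|j|_v>1$ for at most $s$ places $v$ of $K$. If $K$ is a number field, suppose also that $h(j)$ is large enough in terms of $s$. Then every non-torsion $P\in E(K)$ satisfies
$$
\hh(P)\geq\frac{h(j)}{3000\,s^2}.
$$
\end{cor}

\subsection{Organization of the paper}
Section \ref{sec:prelim} defines $\nu_P$ and collects facts about local heights. Theorem \ref{thm:equi} is established in Section \ref{sec:equi}. From it we derive Theorem \ref{thm:lower} and the two corollaries in Section \ref{sec:lower}. The examples of Theorem \ref{thm:upper} are built in Section \ref{sec:upper}.

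\section{Preliminaries on Elliptic Curves}\label{sec:prelim}
We normalize $|\cdot|_v$ so that $h(\alpha)=\sum_v\log^+|\alpha|_v$. In particular, $\log|\alpha|_v=-\omega_v\ord_v(\alpha)$ at a non-archimedean place. Given $E/K$, write
$$
J_v:=\log^+|j|_v,\qquad n_v:=\max\{0,-\ord_v(j)\},
$$
the latter for non-archimedean $v$. We have $n_v\leq\ord_v(\mathcal D_E)$, with equality at semistable places. Ogg's formula gives $\ord_v(\mathcal N_E)\leq\ord_v(\mathcal D_E)$.

We shall use Raynaud's criterion: if $N\geq3$ and $E[N]\subset E(K)$, then $E$ is semistable at every place whose residue characteristic does not divide $N$.

\subsection{The measure attached to a point}\label{ss:measure}
For $j\neq0,1728$, the curve
$$
E_j:\quad y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728}
$$
has invariant $j$, in every characteristic \cite[III.1.4]{AEC}. Let $E/K$ have invariant $j\neq 0,1728$ with $h(j)>0$, and let $P\in E(K)$ be nonzero. An isomorphism $E\to E_j$ over $\overline K$ is unique up to sign. Hence the $x$-coordinate $\xi\in K$ of the image of $P$ is well defined. For each place with $J_v>0$, archimedean or not, set
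\begin{equation}\label{eq:defnu}
a_v(P):=\min\left\{\frac12,\frac{\log^+|1/\xi|_v}{J_v}\right\},\qquad\textrm{and let}\qquad
\nu_P:=\sum_{J_v>0}\frac{J_v}{h(j)}\cdot\frac{\delta_{a_v(P)}+\delta_{-a_v(P)}}2 .
\end{equation}
Here $a_v(P)=1/2$ if $\xi=0$. Neither $\nu_P$ nor $\eta(P)$ changes under an isomorphism or a finite extension of $K$.

If $v$ is non-archimedean and $n_v>0$, there is a Tate uniformization $E(\overline K_v)\simeq\overline K_v^\times/q^\Z$ with $\ord_v(q)=n_v$; see \cite[V.3, V.5]{ATAEC}. The map $u\mapsto\ord_v(u)/\ord_v(q)$ induces a homomorphism
$$
\alpha_v:E(\overline K_v)\longrightarrow\Q/\Z,
$$
which is well defined up to sign.

\begin{lem}\label{lem:tate}
Let $v$ be non-archimedean with $n_v>0$. Then $a_v(P)=\pm\alpha_v(P)$ in $\R/\Z$. If $E$ has multiplicative reduction at $v$, the order of $a_v(P)$ divides $n_v$.
\end{lem}

\begin{proof}
Write $n=n_v$. After replacing $P$ by $-P$, we may assume that its parameter satisfies $0\leq\ord_v(u)\leq n/2$. Its $x$-coordinate on the Tate curve is
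$$
X=\sum_{i\in\Z}\frac{q^iu}{(1-q^iu)^2}-2\sum_{i\geq1}\frac{iq^i}{1-q^i}.
$$
Every term other than $u/(1-u)^2$ has valuation at least $n-\ord_v(u)$. Therefore
\begin{equation}\label{eq:X}
\min\{n/2,\max\{0,\ord_v(X)\}\}=\ord_v(u).
\end{equation}

The Tate curve and $E_j$ both have equations $y^2+xy=x^3+a_4x+a_6$ with $\ord_v(a_4)\geq n$ and $\ord_v(a_6)\geq n$. Their discriminants have valuation $n$, and their reductions are singular at the origin. So $\xi=\gamma^2X+r$, where $\gamma$ is a unit and $\ord_v(r)>0$. In the transformation rule $\gamma^4b_4'=b_4+rb_2+6r^2$ we have $b_2=1$, while $b_4$ and $b_4'$ have valuation at least $n$. Hence $\ord_v(r)\geq n$, and \eqref{eq:X} remains true with $\xi$ in place of $X$. This is the first assertion.

In the case of multiplicative reduction, the uniformization is defined over an unramified extension of $K_v$, so $\ord_v(u)\in\Z$.
\end{proof}

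\subsection{Local heights}
Let $\B$ be the $1$-periodic function equal to $a^2-a+\frac16$ on $[0,1]$. It has the expansion
$$
\B(a)=\sum_{m\geq1}\frac{\cos(2\pi ma)}{\pi^2m^2}.
$$
For $P\neq0$ we have $\hh(P)=\sum_v\lambda_v(P)$, where $\lambda_v$ is the N\'eron local height multiplied by the weight of $v$. The formulas below are in \cite[VI.2.1, VI.3.4, VI.4.1, VI.4.2]{ATAEC}. Their proofs apply equally to function fields; compare \cite[\S4]{Sil24}.

At a non-archimedean place, let $i_v(P)\geq0$ be the intersection multiplicity of $P$ with the zero section.

\vskip 1mm\noindent
$\bullet$ If $P$ meets the identity component of the N\'eron model at $v$, then
\begin{equation}\label{eq:loc0}
\lambda_v(P)=\omega_v\,i_v(P)+\tfrac1{12}\,\omega_v\,\ord_v(\mathcal D_E).
\end{equation}
\noindent
$\bullet$ If $E$ has multiplicative reduction at $v$, then
\begin{equation}\label{eq:locm}
\lambda_v(P)=\omega_v\,i_v(P)+\tfrac12\,J_v\,\B(\alpha_v(P)).
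\end{equation}
\noindent
$\bullet$ If $v$ is archimedean, write $E(\C)\simeq\C^\times/q^\Z$ with $|q|\leq e^{-\pi\sqrt3}$, and put $\alpha_v(u)=\log|u|/\log|q|\in\R/\Z$. We have $-\log|q|=\log^+|j|+O(1)$, so the product expansion of $\lambda_v$ gives
\begin{equation}\label{eq:loca}
\lambda_v(P)\geq\tfrac12\,J_v\,\B(\alpha_v(P))-C_1\frac{[K_v:\R]}{[K:\Q]}
\end{equation}
with an absolute constant $C_1$.

\vskip 1mm
We also need the standard comparison between the naive and canonical heights \cite{Zim76,Sil90}. Applied to $E_j$, it gives an absolute constant $C_2$ such that
\begin{equation}\label{eq:zimmer}
\bigl|\hh(P)-\tfrac12h(\xi)\bigr|\leq C_2\,h(j)
\end{equation}
whenever $K$ has characteristic $0$, $j\neq1728$ and $h(j)\geq1$.

\subsection{Measures on the circle}
For symmetric finite measures $\nu$ and $\nu'$ on $\R/\Z$, put
$$
\langle\nu,\nu'\rangle:=\iint\B(a-a')\,d\nu(a)\,d\nu'(a')=\sum_{m\geq1}\frac{\widehat\nu(m)\,\widehat{\nu'}(m)}{\pi^2m^2}.
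$$
Thus $I(\nu)=\langle\nu,\nu\rangle$. On probability measures, $I$ is weakly continuous and at most $1/6$.

\begin{lem}\label{lem:atoms}
If $\nu$ is a finitely supported symmetric probability measure, then
$$
I(\nu)\geq\frac16\sum_a\nu(\{a\})^3.
$$
\end{lem}

\begin{proof}
Let $G$ be the function on $\R/\Z$ of mean zero that has slope $-1$ between the atoms and jumps by $\nu(\{a\})$ at each atom $a$. By Parseval's identity, $I(\nu)=2\int G^2$. Integrating over the intervals between the atoms gives
$$
\int G^2=\frac13\sum_a\bigl(G(a^+)^3-G(a^-)^3\bigr).
$$
Finally, $(y+t)^3-y^3\geq t^3/4$ for all real $y$ and all $t\geq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:equi}}\label{sec:equi}

\subsection{Function fields}
In this subsection, all function fields have the same constant field $k$ and all $j$-invariants are nonconstant. Any two such elliptic curves become isomorphic once their $j$-invariants are identified. This allows us to compare points on unrelated curves.

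\begin{lem}\label{lem:pair}
Let $P\in E(K)$ and $P'\in E'(K')$ be nonzero points with $\eta(P)\neq\eta(P')$. Then
$$
\langle\nu_P,\nu_{P'}\rangle\leq2\bigl(\eta(P)+\eta(P')\bigr).
$$
\end{lem}

\begin{proof}
Let $T$ be a variable. Embed $K$ and $K'$ into $\overline{k(T)}$ over $k$, sending both $j(E)$ and $j(E')$ to $T$. Choose a finite normal extension $L/k(T)$ containing the two images, over which $E$ and $E'$ are isomorphic to $E_T$ and $E_T$ is semistable. We regard $P$ and $P'$ as points of $E_T(L)$ and compute all heights over $L$. This changes neither the measures nor the values of $\eta$.

Let $g\in G:=\mathrm{Aut}(L/k(T))$. Since $\hh(gP')=\hh(P')\neq\hh(P)$, the points $P\pm gP'$ are nonzero. The curve has good reduction away from the poles of $T$. So \eqref{eq:loc0} and \eqref{eq:locm} give
$$
\hh(P\pm gP')\geq\frac12\sum_{n_w>0}n_w\,\B\bigl(\alpha_w(P)\pm\alpha_w(gP')\bigr).
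$$
Average this over $g$ and over the sign. By the parallelogram law, the left side becomes $\hh(P)+\hh(P')$.

The group $G$ permutes the poles of $T$ transitively, and $\alpha_w(gP')=\pm\alpha_{g^{-1}w}(P')$. By Lemma \ref{lem:tate}, for each fixed $w$ the element $\pm\alpha_w(gP')$ is therefore distributed according to $\nu_{P'}$. So the right side becomes $\frac12h(T)\langle\nu_P,\nu_{P'}\rangle$. Now divide by $h(T)$.
\end{proof}

Let $[m]_*\nu$ denote the image of $\nu$ under multiplication by $m$. By Lemma \ref{lem:tate}, $\nu_{mP}=[m]_*\nu_P$ whenever $mP\neq0$.

\begin{lem}\label{lem:hecke}
Let $\ell\neq\mathrm{char}(k)$ be a prime. Suppose that $E/K$ is semistable and that $E[\ell]\subset E(K)$. Let $P\in E(K)$ be non-torsion, and let $P_0,\dots,P_\ell$ be its images on the quotients $E_0,\dots,E_\ell$ of $E$ by the subgroups of order $\ell$. Then
$$
\eta(P_i)=\ell\,\eta(P)\quad(0\leq i\leq\ell)\qquad\textrm{and}\qquad\sum_{i=0}^\ell\nu_{P_i}=\ell\,\nu_P+[\ell]_*\nu_P.
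$$
\end{lem}

\begin{proof}
For a semistable curve, $h(j)$ is $12$ times the degree of the line bundle of N\'eron differentials. The isogeny $E\to E_i$ induces an isomorphism between these bundles, because its composite with the dual isogeny acts on them by the unit $\ell$. Hence $h(j(E_i))=h(j(E))$. Since $\hh(P_i)=\ell\,\hh(P)$, the first formula follows.

All the curves have the same bad places. At such a place $v$, write $E(K_v)=K_v^\times/q^\Z$.

One subgroup of order $\ell$ is $\mu_\ell$. The quotient has parameter $q^\ell$, and the isogeny is $u\mapsto u^\ell$. Here the $j$-invariant has a pole of order $\ell n_v$, and the image of $P$ has position $\alpha_v(P)$.

Each of the other $\ell$ subgroups is generated by an $\ell$-th root $q'$ of $q$. The quotient has parameter $q'$, and the isogeny is $u\mapsto u$. Here the pole has order $n_v/\ell$, and the image of $P$ has position $\ell\alpha_v(P)$.

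Summing these contributions in \eqref{eq:defnu} gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}(1)]
Choose $\ell\in\{2,3\}$ different from $\mathrm{char}(k)$, and enlarge $K$ so that Lemma \ref{lem:hecke} applies. Write $\nu=\nu_P$ and $\eta=\eta(P)$. As $j$ is nonconstant and $P$ is non-torsion, we have $\eta>0$ \cite[Chapter 6, \S5]{Lan83}. Hence Lemma \ref{lem:pair} applies to the pairs $(P,P_i)$ and to $(P,\ell^2P)$. Together with Lemma \ref{lem:hecke}, it gives
\begin{equation}\label{eq:two}
\ell\langle\nu,\nu\rangle+\langle\nu,[\ell]_*\nu\rangle\leq2(\ell+1)^2\eta,\qquad
\langle\nu,[\ell^2]_*\nu\rangle\leq2(1+\ell^4)\eta.
\end{equation}

Define a square-summable function $x$ on $\Q_{>0}$ by $x(m)=\widehat\nu(m)/(\pi m)$ for integers $m$, and $x(r)=0$ otherwise. Put $A_i=\sum_rx(r)x(\ell^ir)$. Then $\langle\nu,[\ell^i]_*\nu\rangle=\ell^iA_i$, and $A_0=I(\nu)$. We have
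$$
3A_0+4A_1+A_2=\frac12\sum_{r\in\Q_{>0}}\bigl(x(r)+2x(\ell r)+x(\ell^2r)\bigr)^2\geq0,
$$
which is a form of the classical inequality $3+4\cos\theta+\cos2\theta\geq0$. By \eqref{eq:two},
$$
I(\nu)\leq4(A_0+A_1)+A_2\leq\left(\frac{8(\ell+1)^2}{\ell}+\frac{2(1+\ell^4)}{\ell^2}\right)\eta.
$$
The factor in parentheses is $89/2$ for $\ell=2$ and $548/9$ for $\ell=3$. Both are less than $61$.
\end{proof}

\subsection{From algebraic points to curves}
Let $U\subset\A^2$ be the surface with coordinates $(j,\xi)$ defined by $j\neq0,1728$. A point of $U$ determines a point of $E_j$ up to sign.

Let $Z\subset U_\C$ be an irreducible curve on which $j$ is nonconstant. Its generic point determines a point $P_Z$ of $E_j$ over an extension of $\C(Z)$ of degree at most $2$. We call $Z$ \emph{admissible} if $P_Z$ is non-torsion. Only countably many such curves fail to be admissible, since each of them is a component of the zero set of a division polynomial. For a morphism $\varphi:U\to\P^n$, let $\deg_Z\varphi$ be the degree of $\varphi^*\mathcal O(1)$ on the smooth projective model of $Z$.

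The next lemma approximates heights of points by degrees of curves. The idea is that of Ben Yaacov and Hrushovski \cite{BYH22}. On a surface the proof is short, and we give it in full.

\begin{lem}\label{lem:transfer}
Let $z_i=(j_i,\xi_i)\in U(\Qbar)$ correspond to non-torsion points, with $h(j_i)\to\infty$ and $h(\xi_i)=O(h(j_i))$. Let $\mathcal F$ be a finite set of morphisms from $U$ to projective spaces, defined over $\Qbar$, and let $\delta>0$. Then there is an admissible curve $Z$ such that, for infinitely many $i$,
$$
\left|\frac{h(\varphi(z_i))}{h(j_i)}-\frac{\deg_Z\varphi}{\deg_Zj}\right|<\delta\qquad\textrm{for all }\varphi\in\mathcal F.
$$
\end{lem}

\begin{proof}
Suppose first that an irreducible curve $Z$ over $\Qbar$ contains infinitely many $z_i$. Then $j$ is nonconstant on $Z$. The curve is admissible, because a torsion point has only torsion specializations. On a curve, the ratio of two heights tends to the ratio of the degrees as the height tends to infinity \cite[Chapter 4, \S3]{Lan83}. This proves the lemma in this case.

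Suppose now that every curve contains only finitely many $z_i$. Choose a smooth projective compactification $S$ of $U$ to which $j$, $\xi$ and all $\varphi\in\mathcal F$ extend as morphisms. For an effective divisor $M$ on $S$, the Weil height $h_M(z_i)$ is bounded below, as $z_i\notin M$ for large $i$.

The class $A=j^*\mathcal O(1)+\xi^*\mathcal O(1)$ is big. So for every divisor $M$, the classes $mA\pm M$ are effective for some $m$. It follows that $h_M(z_i)=O(h(j_i))$. Since $S$ is rational, $\mathrm{Pic}(S)$ is finitely generated. After passing to a subsequence, the limit
$$
\Lambda(M):=\lim_{i\to\infty}\frac{h_M(z_i)}{h(j_i)}
$$
therefore exists for all $M$. The function $\Lambda$ is additive and is nonnegative on effective divisors. Hence $\Lambda(M)=\gamma\cdot M$ for a nef class $\gamma\in\mathrm{Pic}(S)\otimes\R$, and $\gamma\cdot j^*\mathcal O(1)=1$.

Choose a rational ample class $\gamma'$ close to $\gamma$. By Bertini's theorem, a suitable multiple of $\gamma'$ contains uncountably many smooth irreducible curves over $\C$. One of them restricts to an admissible curve $Z\subset U_\C$. For this curve,
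$$
\frac{\deg_Z\varphi}{\deg_Zj}=\frac{\gamma'\cdot\varphi^*\mathcal O(1)}{\gamma'\cdot j^*\mathcal O(1)},
$$
and the right side tends to $\Lambda(\varphi^*\mathcal O(1))$ as $\gamma'\to\gamma$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:equi}}
We first express $\eta(P)$ and $\nu_P$ through heights of morphisms on $U$. The two formulas hold over number fields and over complex function fields.

For $r\geq1$, let $\rho_r:U\to\P^1$ send $(j,\xi)$ to the $x$-coordinate of $2^rP$ on $E_j$. If $P$ is non-torsion and $h(j)\geq1$, then \eqref{eq:zimmer} applied to $2^rP$ gives
\begin{equation}\label{eq:etaapprox}
\left|\eta(P)-\frac{h(\rho_r(j,\xi))}{2\cdot4^r\,h(j)}\right|\leq\frac{C_2}{4^r}.
\end{equation}

For a rational number $\beta=b/e\in(0,1]$ in lowest terms, define
$$
\varphi_\beta(j,\xi):=(\xi^{2e}:1:\xi^{2e}j^b),\qquad g_\beta(a):=\min\{2\,\mathrm{dist}(a,\Z),\beta\}.
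$$
By \eqref{eq:defnu} and the identity $\min\{x,y\}=x+y-\max\{x,y\}$,
\begin{equation}\label{eq:nuapprox}
h(j)\int g_\beta\,d\nu_P=\sum_v\min\{2\log^+|1/\xi|_v,\beta J_v\}=2h(\xi)+\beta h(j)-\frac1e\,h(\varphi_\beta(j,\xi)).
\end{equation}
This holds for $\xi=0$ as well. The functions $g_\beta$ and the constants span a dense subspace of the even continuous functions on $\R/\Z$.

Suppose that Theorem \ref{thm:equi}(2) fails for some $\varepsilon$. Then there are non-torsion points $P_i$ over number fields, with coordinates $(j_i,\xi_i)\in U(\Qbar)$, such that
$$
h(j_i)\to\infty\qquad\textrm{and}\qquad I(\nu_{P_i})>61\,\eta(P_i)+\varepsilon.
$$
Since $I\leq1/6$, the numbers $\eta(P_i)$ are bounded. By \eqref{eq:zimmer}, $h(\xi_i)=O(h(j_i))$. After passing to a subsequence, $\eta(P_i)\to\eta$ and $\nu_{P_i}\to\nu$ weakly, where $I(\nu)\geq61\eta+\varepsilon$.

For each $r$, apply Lemma \ref{lem:transfer} with $\delta=1/r$ to the morphisms $\xi$, $\rho_r$ and $\varphi_\beta$, where $\beta$ has denominator at most $r$. This gives an admissible curve $Z_r$. By \eqref{eq:etaapprox} and \eqref{eq:nuapprox}, we have $\eta(P_{Z_r})\to\eta$ and $\nu_{P_{Z_r}}\to\nu$ weakly as $r\to\infty$. Part (1) of the theorem applies to each $P_{Z_r}$. In the limit it gives $I(\nu)\leq61\eta$, a contradiction. \qed

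\section{Proof of Theorem \ref{thm:lower} and its corollaries}\label{sec:lower}
We use Theorem \ref{thm:equi} in the following form. Let $\varepsilon>0$, and let $P$ be non-torsion with $h(j)>0$. Over number fields, assume that $h(j)$ is large in terms of $\varepsilon$. Then
\begin{equation}\label{eq:use}
I(\nu_P)\geq2\varepsilon\quad\Longrightarrow\quad\hh(P)\geq\frac{h(j)\,I(\nu_P)}{122}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $H=h(E)$. We may assume that $H>0$. Since $f(E)\geq H/\sigma$, either the multiplicative places or the additive places contribute at least $H/(2\sigma)$ to $f(E)$. The theorem thus follows from the two claims below. In both, $H$ is large in terms of $\sigma$ if $K$ is a number field.

\begin{claim}\label{clm:mult}
If the multiplicative places contribute at least $H/(2\sigma)$, then $\hh(P)\geq H/(749568\,\sigma^4)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:mult}]
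We have $H/(2\sigma)\leq h(j)\leq H$. As $\sum_v\omega_vn_v\leq H$, the places with $n_v>4\sigma$ have total weight at most $H/(4\sigma)$. So the set $\Sigma$ of multiplicative places with $n_v\leq4\sigma$ has total weight at least $H/(4\sigma)$. Consider the measure
$$
\tau:=\sum_{v\in\Sigma}\omega_v\,\frac{\delta_{a_v(P)}+\delta_{-a_v(P)}}2 .
$$
Let $e(a)$ denote the order of $a\in\Q/\Z$. By Lemma \ref{lem:tate}, $\tau$ is supported on the points with $e(a)\leq4\sigma$, and
$$
e(a)\,\tau(\{a\})\leq h(j)\,\nu_P(\{a\}).
$$
There are at most $e$ points of order $e$, so
$$
\sum_{e(a)\leq4\sigma}e(a)^{-3/2}\leq\sum_{e\leq4\sigma}e^{-1/2}\leq4\sqrt\sigma.
$$
H\"older's inequality and Lemma \ref{lem:atoms} now give
$$
\left(\frac H{4\sigma}\right)^3\leq\Bigl(\sum_a\tau(\{a\})\Bigr)^3\leq(4\sqrt\sigma)^2\sum_ae(a)^3\tau(\{a\})^3\leq96\,\sigma\,h(j)^3\,I(\nu_P).
$$
Hence
$$
I(\nu_P)\geq\frac{1}{6144\,\sigma^4}\left(\frac H{h(j)}\right)^3\geq\frac{1}{6144\,\sigma^4}\cdot\frac H{h(j)}\geq\frac1{6144\,\sigma^4}.
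$$
Apply \eqref{eq:use} with $2\varepsilon=1/(6144\,\sigma^4)$, and note that $122\cdot6144=749568$.
\end{proof}

\begin{claim}\label{clm:add}
If the additive places contribute at least $H/(2\sigma)$, then $\hh(P)\geq H/(124416\,\sigma^3)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:add}]
Here the averaging argument of \cite{HS88} suffices. At an additive place the component group has order at most $4$, so every multiple of $Q=12P$ meets the identity component. Let $N=\lceil4\sigma\rceil+1\leq6\sigma$. We sum the local heights of the points $(m-m')Q$ over all $1\leq m\neq m'\leq N$.

By \eqref{eq:loc0}, the good places contribute a nonnegative amount, and the additive places contribute at least
$$
N(N-1)\frac{H}{24\sigma}\geq\frac{NH}6.
$$
The Fourier coefficients of $\B$ are nonnegative, so $\sum_{m\neq m'}\B((m-m')\alpha)\geq-N/6$ for all $\alpha$. By \eqref{eq:locm} and \eqref{eq:loca}, the remaining places contribute at least $-Nh(j)/12-C_1N^2$. The last term is absent over function fields. The total is therefore at least $NH/24$.

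On the other hand, the total equals
$$
\sum_{m\neq m'}(m-m')^2\,\hh(Q)\leq24N^4\,\hh(P).
$$
Thus $\hh(P)\geq H/(576N^3)$, which proves the claim.
\end{proof}
\noindent
This proves Theorem \ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
If $h(j)\leq2\Delta(E)$, then $h(E)\leq2\sigma f(E)$, and Theorem \ref{thm:lower} applies with $2\sigma$ in place of $\sigma$.

Otherwise $h(E)=h(j)$. The non-archimedean places contribute at most $\Delta(E)<h(j)/2$ to $h(j)$. So the archimedean places give mass at least $1/2$ to at most $2d$ atoms of $\nu_P$. By Lemma \ref{lem:atoms} and convexity, $I(\nu_P)\geq1/(192\,d^2)$. We conclude by \eqref{eq:use}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poles}]
The measure $\nu_P$ has at most $2s$ atoms. Lemma \ref{lem:atoms} gives $I(\nu_P)\geq1/(24s^2)$, and \eqref{eq:use} gives $\hh(P)\geq h(j)/(2928\,s^2)$.
\end{proof}

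\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}
The examples are general members of linear systems on a blown-up elliptic surface.

\subsection{The surface}
Fix $k$. Let $K_1$ be the field obtained from $k(T)$ by adjoining the $3$-torsion of $E_T$, or the $4$-torsion if $\mathrm{char}(k)=3$. It is a Galois extension of degree $D_1\leq96$, over which $E_T$ is semistable. All the poles of $T$ in $K_1$ have the same order $n$, and $3\leq n\leq96$.

Each bad fibre of the minimal regular model is a cycle of $n$ rational curves. The map $\alpha_v$ labels them by $\frac1n\Z/\Z$. We blow up nodes of the fibres repeatedly. If two adjacent components have labels $a,a'$ and multiplicities $m,m'$, the exceptional curve between them has multiplicity $m+m'$. We label it by
$$
\frac{ma+m'a'}{m+m'},
$$
computed with adjacent lifts of $a$ and $a'$ to $\R$.

This is the Farey construction for the numbers $na$. Let $m_a$ be the order of $na$ in $\Q/\Z$. For any $M\geq1$, we obtain a smooth projective surface $S_M$ whose bad fibres are the cycles
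$$
\sum_{a\in A_M}m_aC_{v,a},\qquad A_M:=\{a\in\Q/\Z\mid m_a\leq M\}.
$$
Adjacent labels $a$ and $a'$ are at distance $1/(n\,m_am_{a'})$.

Let $P$ be a point over a finite extension of $K_1$, and let $w$ be a place above a pole $v$. Let $i_a$ be the order at $w$ of the pull-back of $C_{v,a}$ by $P$. At most two of the $i_a$ are nonzero, and these have adjacent labels. Then
\begin{equation}\label{eq:bary}
n_w=n\sum_am_ai_a,\qquad\alpha_w(P)=\frac{\sum_am_ai_a\,a}{\sum_am_ai_a}.
\end{equation}
On the minimal model, this is the usual description of the Tate curve. Indeed, for a uniformizer $\varpi$, the two components through the $l$-th node have local equations $\varpi^{l+1}/u$ and $u/\varpi^l$. Both formulas are preserved when a node is blown up, by the definition of the new label.

\subsection{Points with prescribed measure}
For a symmetric probability measure $\mu$, put
$$
\psi_\mu(a):=\frac12\int\B(a-a')\,d\mu(a').
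$$
This is the continuous function of mean zero with $\psi_\mu''=1-\mu$ as a distribution. It is even.

\begin{lem}\label{lem:exist}
Let $\mu$ be a symmetric probability measure with rational masses and with support exactly $A_M$. Let $c>\max\psi_\mu$ be rational. Then there are a finite extension $K/K_1$ and a point $P\in E(K)$, where $E=E_T$, such that
$$
\nu_P=\mu,\qquad\eta(P)=c,\qquad\frac{f(E)}{h(E)}=\sum_{a\in A_M}\frac{\mu(\{a\})}{n\,m_a}.
$$
\end{lem}

\begin{proof}
Write $\psi=\psi_\mu$ and $g=\frac12\B-\psi$. Then $g''=\mu-\delta_0$. So $g$ is linear between adjacent points of $A_M$, and its values on $A_M$ are rational. Let $O$ be the zero section of $S_M$, and let $\Phi$ be the polar divisor of the function $T$ on $S_M$. Define the $\Q$-divisors
$$
V:=\sum_v\sum_{a\in A_M}n\,g(a)\,m_aC_{v,a},\qquad L:=O+V+c\,\Phi.
$$
We check that $L$ is ample.

\vskip 1mm\noindent
$\bullet$ \emph{Vertical curves.} The degree of $L$ on a smooth fibre is $1$. Each component of a bad fibre has intersection number zero with the whole fibre. Summing over the two neighbours $a'$ of $a$, we get
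$$
V\cdot m_aC_{v,a}=\sum_{a'}n\,m_am_{a'}\bigl(g(a')-g(a)\bigr).
$$
This is the jump of $g'$ at $a$. Since $O$ meets only the component $C_{v,0}$, it follows that
\begin{equation}\label{eq:vert}
L\cdot m_aC_{v,a}=\mu(\{a\})>0.
\end{equation}

\noindent
$\bullet$ \emph{Horizontal curves.} Let $Z\neq O$ be an irreducible horizontal curve. Let $P$ be the corresponding point over $k(Z)$, and let $D=Z\cdot\Phi$ be the height of $T$ over $k(Z)$. By \eqref{eq:bary}, we have $Z\cdot V=D\int g\,d\nu_P$. By \eqref{eq:loc0} and \eqref{eq:locm}, we have $Z\cdot O=\hh(P)-\frac D2\int\B\,d\nu_P$. Hence
\begin{equation}\label{eq:hor}
Z\cdot L=D\left(\eta(P)+c-\int\psi\,d\nu_P\right)>0.
\end{equation}
As $O^2=-D_1/12$, we also have $O\cdot L=D_1(c-\psi(0))>0$.

\vskip 1mm\noindent
$\bullet$ \emph{Self-intersection.} We have $L\cdot\Phi=D_1$. By \eqref{eq:vert},
$$
L\cdot V=D_1\int g\,d\mu=D_1\left(\psi(0)-\int\psi\,d\mu\right).
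$$
Since $c>\max\psi\geq0$, this gives
\begin{equation}\label{eq:self}
L^2=D_1\left(2c-\int\psi\,d\mu\right)>0.
\end{equation}

So $L$ is ample by the Nakai--Moishezon criterion. Choose $N$ such that $NL$ is a very ample integral divisor. By Bertini's theorem, a general $Z\in|NL|$ is smooth and irreducible, avoids the nodes of the fibres, and meets every $C_{v,a}$ transversally. Let $K=k(Z)$ and let $P$ be the corresponding point. Then $h(E)=D=ND_1$.

By \eqref{eq:vert}, the curve $Z$ meets $C_{v,a}$ in $N\mu(\{a\})/m_a$ points. By \eqref{eq:bary}, each of them is a place $w$ with $n_w=nm_a$ and $\alpha_w(P)=a$. There are $D_1/n$ poles $v$. This gives $\nu_P=\mu$ and the formula for $f(E)/h(E)$. Finally $Z\cdot L=NL^2$, so \eqref{eq:hor} and \eqref{eq:self} give $\eta(P)=c$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:upper}}

\begin{proof}[Proof of Theorem \ref{thm:upper}(1)]
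Let $R\geq2$ be an integer, and let $\mathcal R$ be the set of points of $\Q/\Z$ of order at most $R$. The number of coprime pairs in $[1,R]^2$ is $2\,\#\mathcal R-1$, and it is at least $R^2(1-\sum_pp^{-2})\geq R^2/2$. Hence $\#\mathcal R\geq R^2/4$.

Distinct points of $\mathcal R$ are at distance at least $R^{-2}$. So the arcs of length $R^{-2}$ centred at them have disjoint interiors. Cut the rest of the circle at the multiples of $R^{-2}$. We obtain a symmetric partition of $\R/\Z$ into arcs $Y$ with rational endpoints and lengths $|Y|\leq R^{-2}$. Let $\mu_0$ be the measure that puts mass $|Y|$ at the midpoint of each $Y$.

The function equal to $\frac12\mathrm{dist}(a,\partial Y)^2$ on each arc $Y$ has second derivative $1-\mu_0$, and takes values in $[0,R^{-4}/8]$. Subtracting its mean gives $\psi_{\mu_0}$. Therefore $\psi_{\mu_0}\leq R^{-4}/8$.

Choose $M$ such that $A_M$ contains the support of $\mu_0$. Let $\mu_1$ be the uniform probability measure on $A_M$, and put
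$$
\mu:=(1-R^{-4})\mu_0+R^{-4}\mu_1.
$$
Since $\psi_{\mu_1}\leq1/12$, we have $\max\psi_\mu<R^{-4}/4$. Apply Lemma \ref{lem:exist} with $c=R^{-4}/4$. For $a\in\mathcal R$ we have $m_a\leq R$ and $\mu(\{a\})\geq R^{-2}/2$. The resulting semistable curve and point satisfy
\begin{equation}\label{eq:example}
\hh(P)=\frac{h(E)}{4R^4},\qquad\frac{f(E)}{h(E)}\geq\frac{R^2}4\cdot\frac1{2R^2}\cdot\frac1{96R}=\frac1{768R}.
\end{equation}
It remains to take $R=\lfloor\sigma/768\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(2)]
We specialize an example satisfying \eqref{eq:example} with $k=\Qbar$. Let $Z$ be its base curve and $\Sigma$ the set of poles of $j$. Put $s=\#\Sigma$ and $D=\deg j$, so that $D/s\leq768R$.

By the Riemann--Roch and Bertini theorems, there is a function $\theta$ on $Z$ whose zeros are simple and include $\Sigma$. Let $b$ be its degree. Choose a number field $K_0$ over which $Z$, $E$, $P$, $\theta$ and the zeros of $\theta$ are defined.

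Let $p$ be a large prime. Then $p$ is unramified in $K_0$, the curve $Z$ and the maps $j$ and $\theta$ have good reduction above $p$, and the zeros of $\theta$ remain distinct. Fix an embedding $K_0\to\overline{\Q}_p$. By Hensel's lemma, each zero of $\theta$ is congruent to exactly one of the $b$ points of $\theta^{-1}(p)$, and these points are defined over an unramified extension of $\Q_p$. At the $s$ points that are congruent to points of $\Sigma$, the value of $j$ is not integral.

Average over the embeddings of $K_0$ and over the points of the fibre. We find a point $t\in\theta^{-1}(p)$ such that $K_0(t)$ is unramified above $p$, and $j(t)$ is non-integral for a proportion at least $s/b$ of the embeddings $K_0(t)\to\overline{\Q}_p$. So the non-archimedean poles of $j(t)$ in $K_0(t)$ have total weight at least $(s/b)\log p$.

Let $E_t$ and $P_t$ be the specializations at $t$, and let $K=K_0(t,E_t[15])$. Its degree over $K_0(t)$ is at most $C_3:=\#\mathrm{GL}_2(\Z/15\Z)$. Over $K$ the curve $E_t$ is semistable, and so
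$$
h(E_t)=h(j(t)),\qquad f(E_t)\geq\frac{s\log p}{C_3\,b}.
$$

Now let $p\to\infty$. Since $h(\theta(t))=\log p$, comparison of heights on $Z$ gives $h(j(t))\sim(D/b)\log p$. Silverman's specialization theorem \cite[III.11.1]{ATAEC} states that $\hh(P_t)/h(j(t))\to\eta(P)$ as the height of $t$ tends to infinity. For all large $p$ we therefore have
$$
h(E_t)\leq1536\,C_3R\,f(E_t),\qquad0<\hh(P_t)\leq\frac{h(E_t)}{2R^4},
$$
and $h(E_t)\to\infty$. Taking $R=\lfloor\sigma/(1536\,C_3)\rfloor$ finishes the proof.
\end{proof}

\begin{rmk}\label{rmk:poles}
The exponent in Corollary \ref{cor:poles} is optimal over function fields. Fix a semistable curve $E/K_0$ with $s_0\geq1$ bad places and a non-torsion point $P_0\in E(K_0)$. Let $N\neq\mathrm{char}(k)$ be a prime that exceeds every $n_v$, and let $NP=P_0$.

If $P_0$ has Tate parameter $u$ at a bad place $v$, its $N$-division points are the $N$-th roots of the elements $uq^i$ with $0\leq i<N$. For all but one $i$, the valuation of $uq^i$ is prime to $N$, so its roots are conjugate over the completion. Hence $K_0(P)$ has at most $2N$ places above $v$. Over this field $j$ has at most $s=2s_0N$ poles, and
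$$
\eta(P)=\frac{\eta(P_0)}{N^2}=\frac{4s_0^2\,\eta(P_0)}{s^2}.
$$
\end{rmk}

\begin{thebibliography}{BYH22}

\bibitem[BP05]{BP05}
M.~Baker and C.~Petsche, \emph{Global discrepancy and small points on elliptic curves}, Int. Math. Res. Not. (2005), no.~61, 3791--3834.

\bibitem[BYH22]{BYH22}
I.~Ben Yaacov and E.~Hrushovski, \emph{Globally valued function fields: existential closure}, preprint, 2022.

\bibitem[Dav97]{Dav97}
S.~David, \emph{Points de petite hauteur sur les courbes elliptiques}, J. Number Theory \textbf{64} (1997), 104--129.

\bibitem[Dob79]{Dob79}
E.~Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem[Elk06]{Elk06}
N.~D. Elkies, \emph{Points of low height on elliptic curves and surfaces I: Elliptic surfaces over $\mathbb P^1$ with small $d$}, arXiv:math/0608593.

\bibitem[HS88]{HS88}
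M.~Hindry and J.~H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

\bibitem[HS90]{HS90}
M.~Hindry and J.~H. Silverman, \emph{On Lehmer's conjecture for elliptic curves}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. 91, Birkh\"auser, 1990, 103--116.

\bibitem[Lan78]{Lan78}
S.~Lang, \emph{Elliptic curves: Diophantine analysis}, Springer, 1978.

\bibitem[Lan83]{Lan83}
S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[LY26]{LY26}
N.~Looper and J.~W. Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

\bibitem[Pet06]{Pet06}
C.~Petsche, \emph{Small rational points on elliptic curves over number fields}, New York J. Math. \textbf{12} (2006), 257--268.

\bibitem[Sil81]{Sil81}
J.~H. Silverman, \emph{Lower bound for the canonical height on elliptic curves}, Duke Math. J. \textbf{48} (1981), 633--648.

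\bibitem[Sil90]{Sil90}
J.~H. Silverman, \emph{The difference between the Weil height and the canonical height on elliptic curves}, Math. Comp. \textbf{55} (1990), 723--743.

\bibitem[Sil94]{ATAEC}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. 151, Springer, 1994.

\bibitem[Sil09]{AEC}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem[Sil24]{Sil24}
J.~H. Silverman, \emph{A Lehmer-type lower bound for the canonical height on elliptic curves over function fields}, arXiv:2402.14771.

\bibitem[Zim76]{Zim76}
H.~G. Zimmer, \emph{On the difference of the Weil height and the N\'eron--Tate height}, Math. Z. \textbf{147} (1976), 35--51.

\end{thebibliography}
\end{document}
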